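\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Continuity of core entropy by erasing loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tiozzo and Dudko--Schleicher that the
core entropy of quadratic polynomials is a continuous function of the external
angle. By erasing loops from paths in a graph, we show that two kneading
sequences which agree in their first $n$ entries have entropies within
$4\log(n+1)/\sqrt{n}$ of each other. The argument is an elementary count, and it
gives an explicit modulus of continuity on the whole circle.
\end{abstract}

\maketitle

\section{Introduction}

The parameter ray of angle $\theta \in \mathbb{Q}/\mathbb{Z}$ lands either at a
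Misiurewicz point of the Mandelbrot set or at the root of a hyperbolic component
\cite{DH}. Let $c$ be the Misiurewicz point in the first case and the center of
the component in the second, and set $f(z) := z^2 + c$. The critical orbit
$c_i := f^i(0)$, $i \geq 0$, is then finite. The regulated arcs $[c_i, c_j]$ in
the filled Julia set form a finite tree $T$ with $f(T) \subseteq T$, the
\emph{Hubbard tree}. The following invariant is due to W. Thurston.

\begin{definition}
The \emph{core entropy} at the angle $\theta$ is
$h(\theta) := h_{\mathrm{top}}(f|_T)$.
\end{definition}

Our purpose is to give a simple proof of the following result.

\begin{theorem} \label{T:main}
The function $h$ has a continuous extension from $\mathbb{Q}/\mathbb{Z}$ to
$\mathbb{R}/\mathbb{Z}$. Moreover, for each $n \geq 1$ and any two angles
$\theta, \theta'$ at distance at most $4^{-n}$,
$$|h(\theta) - h(\theta')| \leq \frac{8 \log(n+1)}{\sqrt{n}}.$$
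\end{theorem}

Continuity was a question of Thurston, settled independently by Tiozzo \cite{Ti}
and by Dudko and Schleicher \cite{DS}. The inequality is a by-product of our
method. We do not claim that it is sharp, but no global modulus of continuity can
be better than logarithmic. Indeed, $h(0) = 0$, while $x = e^{h(2^{-m})}$
satisfies $x^m(x-1) = 2$ (\cite{AF}; see \cite[Section 3.1]{Ju}), so that
$h(2^{-m}) \geq (\log 2)/m$.

\subsection{Strategy of proof}

As in \cite{Ti}, we record how the arcs $[c_i, c_j]$ cover one another in an
infinite directed graph, which depends only on the kneading sequence. We measure
its growth rate $\lambda$ by counting \emph{all} paths from a vertex. This count
is submultiplicative, while the count of loops at a vertex is
supermultiplicative. Hence, for every $n$, some vertex emits at least $\lambda^n$
paths of length $n$, and no vertex carries more than $\lambda^n$ loops of length
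$n$.

Suppose now that two sequences agree in their first $n$ entries, and let
$\lambda, \lambda'$ be their growth rates. We shall cut each path of length $n$
in the first graph into loops which also belong to the second graph, and a
remainder which is described by at most $4\sqrt{n}$ integers. This gives
$$\lambda^n \leq (n+1)^{4\sqrt{n}} \, (\lambda')^n,$$
and by symmetry the two growth rates are close (Theorem \ref{T:erase}).

It remains to check that $h(\theta) = \log \lambda$ for rational $\theta$
(Proposition \ref{P:tree}). The kneading sequence jumps at periodic angles, but
the check applies equally to the sequences on both sides of the jump, so these
angles need no separate argument.

\subsection{Remarks}

The closest earlier proof is that of Tiozzo \cite{Ti}, extended to higher degree
in \cite{GT}. We take two things from it. One is the graph. The other is the
observation that backward edges with $k$ distinct targets require a total length
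of at least $1 + \dots + k$, which is used there to count multi-cycles
\cite[Proposition 4.2(5)]{Ti}. That proof locates the growth rate of closed paths
by means of the zeros of an infinite determinant, and applies Rouch\'e's theorem.
It then uses coverings of graphs and finite models to treat periodic angles and
to reach Thurston's algorithm, whose validity is proven in \cite{Ga1}, \cite{Ju}.
Here Theorem \ref{T:erase} replaces the determinant and the complex analysis,
while Proposition \ref{P:tree} replaces the coverings, the finite models and the
algorithm.

The proof in \cite{DS} rests on surgery of Hubbard trees and on the structure of
veins in the Mandelbrot set. More recently, Gao \cite{Ga2} proved that the
biaccessibility dimension, which extends the core entropy up to a constant
factor, is continuous on the space of all polynomials of a given degree. He also
estimates path counts in graphs of the same kind, and he turns loops at a vertex
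into horseshoes, which are then realized in the dynamical plane. H\"older
estimates at points of positive entropy, which we do not address, are found in
\cite{Ti}, \cite{HS}, \cite{Ke}. The last two papers also regard the entropy as a
function of a symbolic sequence, and \cite{Ke} factors Tiozzo's determinant by
means of first returns to a finite set of vertices.

Cutting a path at its last visits to vertices is a standard device in
probability, known as loop erasure \cite{La}. Bounding entropy from below by
loops which survive a perturbation is the idea behind the horseshoes of
Misiurewicz and Szlenk \cite{MS}. Finally, identity \eqref{E:arcs} below is a
version of the relation which Gao used to justify Thurston's algorithm (see
\cite[Section 3.1]{Ju}).

\subsection{The kneading sequence} \label{S:kneading}

From now on we represent angles by real numbers. Given $\theta$, the points
$\theta/2$ and $(\theta+1)/2$ cut $\mathbb{R}/\mathbb{Z}$ into the two open arcs
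$$I_0 := \left( \tfrac{\theta}{2}, \tfrac{\theta+1}{2} \right), \qquad
I_1 := \left( \tfrac{\theta+1}{2}, \tfrac{\theta+2}{2} \right).$$
Let $x_i := 2^{i-1}\theta \bmod 1$. The \emph{kneading sequence}
$(\kappa_i)_{i \geq 1}$ of $\theta$ is given by $\kappa_i = s$ if $x_i \in I_s$,
and $\kappa_i = \star$ if $x_i$ lies in neither arc. Thus $\kappa_i = \star$
exactly when $2^i \theta \equiv \theta \bmod 1$, that is, when $\theta$ is
periodic under doubling and its period divides $i$. A \emph{resolution} of
$\theta$ is a binary sequence obtained from the kneading sequence by replacing
all stars, if there are any, with one and the same symbol.

All we need from complex dynamics is the following classical description of a
single Hubbard tree. Let $\theta \in \mathbb{Q} \setminus \mathbb{Z}$.

\begin{itemize}
\item[(H1)] The tree $T$ is the union of two subtrees $T_0, T_1$, one of which
may be a point, such that $T_0 \cap T_1 = \{c_0\}$ and $f$ is injective on each
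of them.
\item[(H2)] The itinerary of the critical value is the kneading sequence. That
is, with a suitable numbering of the subtrees, $c_i = c_0$ if $\kappa_i = \star$,
and $c_i \in T_{\kappa_i} \setminus \{c_0\}$ otherwise.
\item[(H3)] The points $c_i$ and the branch points cut $T$ into finitely many
\emph{segments}, and $f$ maps each of them homeomorphically onto a union of
segments. Let $A$ be the matrix which sends each segment to the formal sum of the
segments in its image. Then its spectral radius is $\rho(A) = e^{h(\theta)}$.
\end{itemize}

For (H1), see \cite{DH} and \cite[Section 2]{BS}; for (H2), see \cite{Sc},
\cite{BKS} and the summary in \cite[Section 2.1]{Ju}. Statement (H3) is the usual
formula for the entropy of a Markov map (\cite{ALM}, \cite[Section 3]{Ju}). One
may also start from Thurston's algorithm instead of (H1)--(H3), as is done in
\cite{Ti}: see Remark \ref{R:algo}.

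\section{Graphs and loops}

\subsection{The growth rate}

Let $\nu = (\nu_i)_{i \geq 1}$ be any binary sequence. The vertices of the
directed graph $\Gamma_\nu$ are the pairs of integers $(i,j)$ with
$1 \leq i < j$, and its edges are as follows:
\begin{itemize}
\item if $\nu_i = \nu_j$, there is one edge from $(i,j)$, with target
$(i+1, j+1)$;
\item if $\nu_i \neq \nu_j$, there are two edges from $(i,j)$, with targets
$(1, j+1)$ and $(1, i+1)$. In this case the vertex is called \emph{separated},
and the edge to $(1, i+1)$ is called \emph{backward}.
\end{itemize}
Note that exactly one non-backward edge leaves each vertex, and that no edge
raises either coordinate by more than $1$.

Let $N_n(\nu)$ be the largest number of paths of length $n$ which start at one
vertex. Then $1 \leq N_n \leq 2^n$ and $N_{m+n} \leq N_m N_n$, so by Fekete's
lemma we can define the \emph{growth rate}
$$\lambda(\nu) := \lim_{n \to \infty} N_n(\nu)^{1/n}
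= \inf_{n \geq 1} N_n(\nu)^{1/n} \in [1,2].$$

A \emph{loop} at a vertex $v$ is any path from $v$ to $v$; it may repeat
vertices, or have length $0$. If there are $L$ loops of length $m$ at $v$, then
concatenating them gives $L^k \leq N_{km}(\nu)$ for all $k$. Hence
\begin{equation} \label{E:loops}
\#\{\text{loops of length } m \text{ at } v \text{ in } \Gamma_\nu\}
\leq \lambda(\nu)^m \qquad \text{for all } m \geq 0.
\end{equation}

\subsection{Erasing loops}

We can now prove the main estimate.

\begin{theorem} \label{T:erase}
Let $n \geq 1$, and let $\nu, \mu$ be binary sequences with $\nu_i = \mu_i$ for
$i \leq n$. Then
$$|\log \lambda(\nu) - \log \lambda(\mu)| \leq
\varepsilon_n := \frac{4 \log(n+1)}{\sqrt{n}}.$$
\end{theorem}

\begin{proof}
Fix a vertex $v_0$, and consider a path $v_0, v_1, \dots, v_n$ in $\Gamma_\nu$.
Call $t$ a \emph{backward time} if the edge $v_{t-1} \to v_t$ is backward. Let
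$b_0$ be the first backward time, and for $r = 1, 2, \dots$ let
\begin{align*}
a_r &:= \text{the first backward time greater than } b_{r-1}, \\
b_r &:= \text{the last time at which the path visits } v_{a_r},
\end{align*}
until no backward time is left. We call the resulting list
$$b_0 < a_1 \leq b_1 < \dots < a_k \leq b_k \qquad (k \geq 0)$$
the \emph{schedule} of the path; a path with no backward time has the empty
schedule. The part of the path between the times $a_r$ and $b_r$ is a loop. It is
based at $v_{a_r} = (1, d_r + 1)$, where $d_r$ is the first coordinate of
$v_{a_r - 1}$. Since $v_{b_{r-1}}$ has first coordinate $1$, we have
\begin{equation} \label{E:height}
d_r \leq a_r - b_{r-1}.
\end{equation}

(1) \emph{There are at most $(n+1)^{4\sqrt{n}}$ schedules.} The path does not
visit $v_{a_r}$ after time $b_r$, so $d_1, \dots, d_k$ are distinct positive
integers. By \eqref{E:height} their sum is at most $n$, hence
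$k(k+1)/2 \leq n$. A schedule is therefore a list of at most
$2\sqrt{2n} + 1 \leq 4\sqrt{n}$ elements of $\{1, \dots, n\}$, and padding the
lists with zeros gives the bound.

(2) \emph{At most $\lambda(\mu)^n$ paths from $v_0$ have a given schedule.}
Outside its $k$ loops, such a path takes the backward edge at the times
$b_0, a_1, \dots, a_k$, and the unique non-backward edge at all other times. As
each loop ends where it begins, $v_0$ and the schedule determine the path outside
the loops, and also the base points of the loops. The $r$-th loop has length
$b_r - a_r$ and starts at $(1, d_r + 1)$. Thus, by \eqref{E:height}, each of its
edges leaves a vertex $(i,j)$ with
$$i < j \leq d_r + b_r - a_r \leq b_r - b_{r-1} \leq n.$$
Such a vertex has the same outgoing edges in $\Gamma_\mu$ as in $\Gamma_\nu$, so
the loop is also a loop in $\Gamma_\mu$. By \eqref{E:loops} it can be chosen in
at most $\lambda(\mu)^{b_r - a_r}$ ways, and the product of these numbers is at
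most $\lambda(\mu)^n$.

Since $v_0$ was arbitrary, (1) and (2) give
$$\lambda(\nu)^n \leq N_n(\nu) \leq (n+1)^{4\sqrt{n}} \, \lambda(\mu)^n.$$
Now take logarithms, and exchange the roles of $\nu$ and $\mu$.
\end{proof}

\section{Application to core entropy}

\subsection{From Hubbard trees to graphs}

Let us first identify the growth rate at rational angles.

\begin{proposition} \label{P:tree}
If $\theta$ is rational and $\nu$ is any resolution of $\theta$, then
$$h(\theta) = \log \lambda(\nu).$$
\end{proposition}

\begin{proof}
If $\theta$ is an integer, then $T$ is a point and $\nu$ is constant, so both
sides vanish. Otherwise we can use (H1)--(H3). Let $q$ be the number of segments
of $T$, and give $\mathbb{R}^q$ the $\ell^1$-norm. For each vertex $v = (i,j)$,
let $u_v \in \{0,1\}^q$ be the sum of the segments which make up the arc
$[c_i, c_j]$; it is zero if $c_i = c_j$.

Since $c_0$ belongs to both subtrees, (H2) gives $c_i \in T_{\nu_i}$ for all
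$i \geq 1$. If $\nu_i = \nu_j$, then $[c_i, c_j]$ lies in one subtree, and $f$
maps it injectively onto $[c_{i+1}, c_{j+1}]$. If $\nu_i \neq \nu_j$, then it is
the concatenation of the possibly degenerate arcs $[c_i, c_0]$ and $[c_0, c_j]$,
which $f$ maps injectively onto $[c_1, c_{i+1}]$ and $[c_1, c_{j+1}]$. In both
cases
\begin{equation} \label{E:arcs}
A u_v = \sum_{v \to w} u_w.
\end{equation}
Consequently, $A^m u_v$ is a sum with one term $u_w$ for each path of length $m$
from $v$, where $w$ is the end of the path.

Each segment $e$ lies in some arc $[c_0, c_j]$ with $j \geq 1$, so
$Ae \leq u_{(1, j+1)}$ coordinatewise. Hence $\|A^{m+1}\| \leq q N_m(\nu)$ for
all $m$, and so $\rho(A) \leq \lambda(\nu)$.

Conversely, if $c_i = c_j$, then $\kappa_i = \kappa_j$ by (H2), and
$\nu_i = \nu_j$ because all stars are replaced by the same symbol. Thus
$\|u_w\| \geq 1$ for every separated vertex $w$. It follows that at most
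$\|A^m u_v\| \leq q \|A^m\|$ paths of length $m$ from $v$ end at a separated
vertex. Each of these has two continuations of length $m+1$, while every other
path has one. Therefore
$$N_n(\nu) \leq 1 + q \sum_{m=0}^{n-1} \|A^m\|,$$
and $\lambda(\nu) \leq \max\{1, \rho(A)\}$. As $\rho(A) = e^{h(\theta)} \geq 1$,
the claim follows.
\end{proof}

\begin{remark} \label{R:algo}
The same proof derives the proposition from Thurston's algorithm, with no
reference to trees. For $\theta \in \mathbb{Q} \setminus \mathbb{Z}$, take as a
basis the unordered pairs of distinct points of the orbit $(x_i)$, and set
$\{x,x\} := 0$. Define $M\{x,y\} := \{x_1, 2x\} + \{x_1, 2y\}$ if one of $x, y$
lies in $I_0$ and the other in $I_1$, and $M\{x,y\} := \{2x, 2y\}$ otherwise.
Then $\rho(M) = e^{h(\theta)}$ by \cite{Ga1}. Now put $A := M$ and
$u_{(i,j)} := \{x_i, x_j\}$. Identity \eqref{E:arcs} is the definition of $M$,
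except when $\nu_i \neq \nu_j$ and one of $\kappa_i, \kappa_j$ is a star. If, say,
$\kappa_i = \star$, then $x_{i+1} = x_1$ and both sides equal $\{x_1, x_{j+1}\}$.
Every basis vector is some $u_v$, and $u_w \neq 0$ for separated $w$, so the two
inequalities follow as above.
\end{remark}

\subsection{Continuity}

We conclude by combining the two results.

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $x_i \equiv \theta/2 + (2^i - 1)\theta/2 \bmod 1$, the entry $\kappa_i$ is
a star if $(2^i - 1)\theta$ is an integer, and otherwise it is the parity of the
integer part of $(2^i - 1)\theta$. Define
$$\nu_i^+(\theta) := \lfloor (2^i - 1)\theta \rfloor \bmod 2, \qquad
\nu_i^-(\theta) := \big( \lceil (2^i - 1)\theta \rceil - 1 \big) \bmod 2.$$
Both sequences agree with the kneading sequence away from the stars. For fixed
$\theta$, their $i$-th entries depend only on $x_i$, and $x_i$ is the same point
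for all multiples $i$ of the period. Hence $\nu^+(\theta)$ and $\nu^-(\theta)$
are resolutions of $\theta$.

Let $E_n$ be the set of fractions $a/(2^i - 1)$ with $a \in \mathbb{Z}$ and
$1 \leq i \leq n$, and let $\theta < \theta'$ be rational. Suppose first that the
open interval $(\theta, \theta')$ does not meet $E_n$. Then for $i \leq n$ no
integer lies strictly between $(2^i - 1)\theta$ and $(2^i - 1)\theta'$, so
$\nu_i^+(\theta) = \nu_i^-(\theta')$. By Proposition \ref{P:tree} and Theorem
\ref{T:erase},
$$|h(\theta) - h(\theta')|
= |\log \lambda(\nu^+(\theta)) - \log \lambda(\nu^-(\theta'))|
\leq \varepsilon_n.$$

Now suppose only that $\theta' - \theta \leq 4^{-n}$. Distinct points of $E_n$
are more than $4^{-n}$ apart, as their denominators are less than $2^n$. So
$(\theta, \theta')$ contains at most one of them. If it contains one, we split
the interval at that rational point and apply the previous case twice. In either
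case,
$$|h(\theta) - h(\theta')| \leq 2 \varepsilon_n.$$
Since $\varepsilon_n \to 0$, the function $h$ is uniformly continuous on
$\mathbb{Q}/\mathbb{Z}$. It therefore extends continuously to
$\mathbb{R}/\mathbb{Z}$, and the inequality holds for the extension by density.
\end{proof}

The proof also identifies the extension. Near an irrational angle $\theta$, any
given initial block of the kneading sequence $\kappa$ is constant and has no
stars, so $h(\theta) = \log \lambda(\kappa)$ by Theorem \ref{T:erase} and
Proposition \ref{P:tree}.

\begin{thebibliography}{ALM}

\bibitem[AF]{AF} Ll. Alsed\`a, N. Fagella, \emph{Dynamics on Hubbard trees},
Fund. Math. 164 (2000), 115--141.

\bibitem[ALM]{ALM} Ll. Alsed\`a, J. Llibre, M. Misiurewicz, \emph{Combinatorial
dynamics and entropy in dimension one}, 2nd ed., World Scientific, 2000.

\bibitem[BKS]{BKS} H. Bruin, A. Kaffl, D. Schleicher, \emph{Symbolic dynamics of
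quadratic polynomials}, book manuscript, 2011.

\bibitem[BS]{BS} H. Bruin, D. Schleicher, \emph{Admissibility of kneading
sequences and structure of Hubbard trees for quadratic polynomials}, J. London
Math. Soc. 78 (2008), 502--522.

\bibitem[DH]{DH} A. Douady, J. H. Hubbard, \emph{\'Etude dynamique des
polyn\^omes complexes}, Publ. Math. d'Orsay, 1984--85.

\bibitem[DS]{DS} D. Dudko, D. Schleicher, \emph{Core entropy of quadratic
polynomials}, with an appendix by W. Jung, Arnold Math. J. 6 (2020), 333--385.

\bibitem[Ga1]{Ga1} Y. Gao, \emph{On Thurston's core entropy algorithm}, Trans.
Amer. Math. Soc. 373 (2020), 747--776.

\bibitem[Ga2]{Ga2} Y. Gao, \emph{Continuity of biaccessibility dimension for
polynomials}, arXiv:2610.22870.

\bibitem[GT]{GT} Y. Gao, G. Tiozzo, \emph{The core entropy for polynomials of
higher degree}, J. Eur. Math. Soc. 24 (2022), 2555--2603.

\bibitem[HS]{HS} M. Hassler, D. Schleicher, \emph{H\"older continuity of core
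entropy for non-recurrent quadratic polynomials}, arXiv:2403.18109.

\bibitem[Ju]{Ju} W. Jung, \emph{Core entropy and biaccessibility of quadratic
polynomials}, arXiv:1401.4792.

\bibitem[Ke]{Ke} J. Kewarth, \emph{The local H\"older exponent of core entropy},
arXiv:2611.36712.

\bibitem[La]{La} G. F. Lawler, \emph{A self-avoiding random walk}, Duke Math. J.
47 (1980), 655--693.

\bibitem[MS]{MS} M. Misiurewicz, W. Szlenk, \emph{Entropy of piecewise monotone
mappings}, Studia Math. 67 (1980), 45--63.

\bibitem[Sc]{Sc} D. Schleicher, \emph{Rational parameter rays of the Mandelbrot
set}, Ast\'erisque 261 (2000), 405--443.

\bibitem[Ti]{Ti} G. Tiozzo, \emph{Continuity of core entropy of quadratic
polynomials}, Invent. Math. 203 (2016), 891--921. Numbering refers to the 2014
version, arXiv:1409.3511.

\end{thebibliography}

\end{document}
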